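\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{examp}{Example}

\newcommand\kk{\Bbbk}
\newcommand\PP{\mathbb{P}}
\newcommand\m{\mathfrak{m}}
\newcommand\n{\mathfrak{n}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cT{\mathcal{T}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\eps{\varepsilon}
\newcommand\sHom{\mathcal{H}om}
\DeclareMathOperator\reg{reg}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\Hom{Hom}

\begin{document}

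\title{Castelnuovo--Mumford regularity, characteristic lines\\
and involutive symbols in four variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the largest regularity of an ideal in four variables, generated
in degrees at most $d$, equals $\max\{4d-3,d^2-1\}$ over every field. This
settles the first open case of the Bayer--Mumford problem. It also gives the
exact order from which all scalar symbols in four independent variables are
involutive. For $d\ge5$ we find all extremal ideals. The main tool is
restriction of the first Koszul homology to surfaces passing through components
of the characteristic curve.%
\footnote{MSC numbers: 13D02, 14H50; 13P10, 35N10. Keywords:
Castelnuovo--Mumford regularity, Koszul homology, multiple line, Spencer
cohomology, involutivity.}
\end{abstract}

\section*{Introduction}

Let $S=\kk[x_1,\dots,x_n]$ be a polynomial ring over a field and $I\subset S$ a
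non-zero proper homogeneous ideal. Its Castelnuovo--Mumford regularity $\reg I$
is the least $r$ such that $\Tor_i^S(I,\kk)_{i+t}=0$ for all $i$ and all $t>r$.
When $I$ is generated by the symbols of a scalar system of PDEs, the scheme
$V(I)\subset\PP^{n-1}$ is the characteristic variety of the system, and $\reg I$
is the order from which its symbol is involutive \cite{GS,Ma}.

Denote by $R(n,d)$ the maximum of $\reg I$ over the ideals generated in degrees
at most $d$. Bayer and Mumford \cite{BM} asked how large this number is. For
$n\le3$ it equals $n(d-1)+1$, the regularity of a complete intersection (remove
the common factor of the generators and apply \cite[Theorem 3.5]{CFN}). For
$n=4$ the growth in $d$ is no longer linear. Put
$$
\rho(d)=\max\{4d-3,\ d^2-1\}.
$$

\begin{theorem}\label{thm1}
Over any field and for all $d\ge1$ we have $R(4,d)=\rho(d)$.
\end{theorem}

\begin{cor}
Let $I\subset\kk[x_1,\dots,x_n]$ be generated in degrees at most $d$. Assume
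that $S/I$ has projective dimension at most $4$, which is automatic for $n\le4$.
Then:
\begin{enumerate}
\item[\rm(i)] the syzygies of $I$ are generated in degrees at most $\rho(d)+1$;
\item[\rm(ii)] if $\kk$ is infinite, the reduced reverse lexicographic Gr\"obner
basis of $I$ in generic coordinates consists of forms of degree at most
$\rho(d)$;
\item[\rm(iii)] if $\operatorname{char}\kk=0$, the symbol $g_l=I_l^\perp$ is
involutive for all $l\ge\rho(d)$.
\end{enumerate}
For $n\ge4$ the bound in {\rm(i)} is attained when $d\ge4$, and the bounds in
{\rm(ii)} and {\rm(iii)} are attained in characteristic zero for every $d$.
\end{cor}

The inequality $R(4,d)\ge d^2-1$ is due to Caviglia \cite{Ca}, who found the
ideal
\begin{equation}\label{cav}
(x^d,\ y^d,\ xz^{d-1}-yw^{d-1})\subset\kk[x,y,z,w].
\end{equation}
What is new in Theorem \ref{thm1} is the upper bound.

The general estimate $R(n,d)\le(2d)^{2^{n-2}}$ was obtained by Galligo and
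Giusti \cite{Ga,Gi} in characteristic zero and by Caviglia and Sbarra \cite{CS}
over any field. It was later improved to $d^{2^{n-2}}$ for $n\ge3$
\cite{CFN,CD}. A double exponential in $n$ cannot be avoided \cite{MM,BM}. For
differential equations an explicit bound on the order of involution goes back to
Sweeney \cite{Sw}. In four variables the best published estimates known to us
are cubic in $d$, see Chardin and Fall \cite{CF} and also \cite{CFN}.

Our second result explains where large regularity comes from and shows that
(\ref{cav}) is close to being the only extremal ideal. Let
$\cZ=\ker(I_d\otimes\cO_{\PP^3}(-d)\to\cO_{\PP^3})$ be the syzygy sheaf.

\begin{theorem}\label{thm2}
Let $\kk$ be algebraically closed and let $I\subset\kk[x,y,z,w]$ be generated in
degrees at most $d$.
\begin{enumerate}
\item[\rm(i)] Suppose that $d\ge3$, the generators have no common factor, and
$\reg I>\frac23d^2+2d-3$. Then there are a line $L\subset V(I)$ and a surjection
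$\cZ\to\cO_L(-\reg I-1)$.
\item[\rm(ii)] Suppose that $d\ge5$. Then $\reg I=d^2-1$ if and only if in
suitable linear coordinates
$$
I=\bigl(p(x,y),\ q(x,y),\ xA+yB\bigr),
$$
where $p,q$ are coprime binary forms of degree $d$, and $A,B\in S_{d-1}$ have no
common zero on the line $x=y=0$.
\end{enumerate}
\end{theorem}

This parallels the theorem of Gruson, Lazarsfeld and Peskine \cite{GLP}, where
the extremal regularity of an integral curve of given degree is traced, with a
few exceptions, to a secant line.

The earlier estimates use restriction to a general hyperplane. We restrict
instead to a surface that contains a part of the characteristic curve, somewhat
in the manner of Hartshorne's unstable planes \cite{H}. This gives one
inequality (Proposition \ref{key}), which excludes all curves except lines and
also settles the case of lines of high multiplicity. A second inequality
(Proposition \ref{socle}) covers the lines of low multiplicity. Examples and two
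further consequences are collected in \S\S\ref{S7}--\ref{S8}.

\section{Koszul homology}\label{S1}

Except in \S\ref{S5}, we let $S=\kk[x,y,z,w]$, $\m=(x,y,z,w)$ and
$\cO=\cO_{\PP^3}$. Regularity does not change under field extensions, so we take
$\kk$ algebraically closed. Recall \cite{E} that
$$
\reg I-1=\reg S/I=\max\{i+t\,:\,H^i_\m(S/I)_t\ne0\}.
$$

\begin{dfn}
An ideal $I$ is \emph{normalized in degree $d$} if it is generated by $I_d$ and
the forms in $I_d$ have no common factor.
\end{dfn}

It is enough to prove the upper bound for such ideals. Indeed, let $I$ be
generated in degrees at most $d$. The module $I/(I_d)$ lives in degrees less
than $d$, so $\reg\,(I_d)=\reg I$ whenever $\reg I>d$. If $I=uI'$ with
$\deg u=a>0$, then either $I$ is principal and $\reg I\le d$, or $a<d$ and
$\reg I=a+\reg I'$. In the latter case we use the inequality
\begin{equation}\label{factor}
a+\rho(d-a)<\rho(d).
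\end{equation}

So let $I$ be normalized, with sheaf $\cI$. Then $\dim V(I)\le1$. Consider the
Koszul complex $\cK_p=\Lambda^pI_d\otimes\cO(-pd)$ with cycles $\cZ_p$,
boundaries $\cB_p$ and homology $\cH_p$. Thus $\cB_0=\cI$ and $\cZ_1=\cZ$. We
write $\cH=\cH_1$. All the sheaves $\cH_p$ are annihilated by $\cI$. The next
lemma is the usual argument for complexes that are exact off a curve \cite{GLP}.

\begin{lem}\label{koszul}
Let $I$ be normalized in degree $d$ and $\reg I>4d-3$. Then $\reg I-1$ is the
largest integer $j$ with $H^1(\cH(j))\ne0$.
\end{lem}

\begin{proof}
The support of $\cH_p$ has dimension at most one, so the map
$H^i(\cB_p(t))\to H^i(\cZ_p(t))$ is onto for $i=2,3$. From the sequences
$0\to\cZ_{p+1}\to\cK_{p+1}\to\cB_p\to0$ we get, successively for $i=3,2,1$,
$$
H^i(\cB_p(t))=0\quad\text{for }t\ge(p+4-i)d-3.
$$
For $i=1,2$ we have $H^i_\m(S/I)_t=H^i(\cB_0(t))$, and this vanishes when
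$i+t\ge4d-3$. The modules $H^i_\m(S/I)$ with $i>2$ are zero. Finally, for
$t\ge4d-3$ both $H^1(\cB_1(t))$ and $H^2(\cB_1(t))$ vanish, whence
$$
H^0_\m(S/I)_t=H^0(\cI(t))/I_t\simeq H^1(\cZ(t))\simeq H^1(\cH(t)).
$$
The claim follows.
\end{proof}

Choose a basis $f_1,\dots,f_r$ of $I_d$ with $f_1,f_2$ coprime, and let
$e_1,\dots,e_r$ be the corresponding generators of $\cK_1$. Denote by $W$ the
complete intersection $f_1=f_2=0$. Its dualizing sheaf is
$\omega_W=\cO_W(2d-4)$.

All syzygies of $f_1,f_2$ are multiples of the Koszul one. Hence the subsheaf of
$\cK_1/\cB_1$ generated by $e_1,e_2$ maps isomorphically onto the ideal of $W$.
Let $\cG$ be the quotient of $\cK_1/\cB_1$ by this subsheaf. We obtain an exact
sequence
\begin{equation}\label{ext}
0\to\cH\to\cG\to\cN\to0,\qquad \cN=\cI\cO_W\subset\cO_W.
\end{equation}
The sheaf $\cG(d)$ is generated by the global sections $e_3,\dots,e_r$. The
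relations $f_ie_l=f_le_i$ show that $\cG$ is an $\cO_W$-module.

\section{Curves}\label{S2}

By a \emph{curve} we mean a closed subscheme of $\PP^3$ of pure dimension one
without embedded points. It may be reducible, non-reduced or empty. For a
coherent sheaf $\cF$ supported in dimension at most one, define $\deg\cF$ by
$$
\chi(\cF(t))=t\deg\cF+\chi(\cF).
$$
A plane curve of degree $n$ has Euler characteristic $\psi(n)=n(3-n)/2$, and
\begin{equation}\label{psi}
\psi(n)+\psi(n')=\psi(n+n')+nn'.
\end{equation}
Throughout the paper $c=\deg\cO/\cI$ is the degree of the one-dimensional part
of $V(I)$. Thus $\deg\cN=d^2-c$.

The following lemma is a form of the automatic adjunction of \cite{CFHR}.

\begin{lem}\label{adj}
Let $\cA\subset\omega_W$ be a coherent subsheaf and $D\subset W$ the subscheme
defined by its annihilator. Then $D$ is a curve, $\cA\subset\omega_D$,
$\deg D=\deg\cA$, and
$$
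\chi(\cA(t))\le t\deg D-\chi(\cO_D)\quad\text{for all }t.
$$
\end{lem}

\begin{proof}
The sheaf $\cO_D$ embeds in $\sHom(\cA,\cA)$, so it has no non-zero subsheaf of
finite length. Clearly $\cA\subset\sHom(\cO_D,\omega_W)=\omega_D$. This
inclusion is an equality at the generic points of $W$, because in an Artinian
Gorenstein ring every ideal is the annihilator of its annihilator. So
$\omega_D/\cA$ has finite length. By Serre duality
$\chi(\omega_D(t))=-\chi(\cO_D(-t))$.
\end{proof}

We also need a genus bound of Castelnuovo type. It is proved in Appendix
\ref{SA}.

\begin{lem}\label{genus}
Let $\cF$ be a globally generated coherent sheaf, annihilated by two coprime
forms of degrees $a$ and $b$. Then
$$
\chi(\cF)\ge-\tfrac12(a+b-4)\deg\cF.
$$
If $a=1$, then $\chi(\cF)\ge\sum\psi(n_i)\ge\psi(\deg\cF)$ for some partition
$\deg\cF=\sum n_i$ with $1\le n_i\le b$.
\end{lem}

Duality on $W$ identifies $H^1(\cH(j))^*$ with $\Hom(\cH(j),\omega_W)$.

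\begin{dfn}
The \emph{carrier} of a non-zero map $\xi:\cH(j)\to\omega_W$ is the curve $Y$
defined by the annihilator of the image of $\xi$.
\end{dfn}

Since $\cI$ annihilates $\cH$, the carrier is a subscheme of $V(I)$. In
particular $\deg Y\le c$.

\begin{lem}\label{carrier}
Fix $j$. Among the non-zero maps $\xi:\cH(j)\to\omega_W$ choose one whose
carrier $Y$ has the least degree $e$. Then $Y$ lies on a surface of degree
$\lceil e/2\rceil$.
\end{lem}

\begin{proof}
We first show that $h^0(\cO_Y)=1$. Otherwise the finite-dimensional algebra
$H^0(\cO_Y)$ is not a field, so it contains non-zero $u,u'$ with $uu'=0$. The
image of $\xi$ is a faithful $\cO_Y$-module, hence $u\xi\ne0$. The ideal of the
carrier of $u\xi$ in $\cO_Y$ contains $u'$, so it has positive degree. This
contradicts the minimality of $e$.

Cutting by a general plane we now get $h^0(\cO_Y(t))\le et+1$ for $t\ge0$. For
$\delta=\lceil e/2\rceil$ it follows that
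$$
\dim S_\delta-h^0(\cO_Y(\delta))\ge\binom{\delta+3}3-2\delta^2-1
=\frac{\delta\,((\delta-3)^2+2)}6>0.
$$
So some non-zero form of degree $\delta$ vanishes on $Y$.
\end{proof}

\section{Restrictions}\label{S3}

In this section $I$ is normalized in degree $d$.

\begin{prop}\label{key}
Let $\xi:\cH(j)\to\omega_W$ be a non-zero map with carrier $Y$ of degree $e$,
and let $F$ be a non-zero form of degree $\delta$ vanishing on $Y$. Then
\begin{equation}\label{general}
j\le2d+\delta-4+\frac\delta e\,(d^2-c).
\end{equation}
\end{prop}

\begin{proof}
Let $\cQ$ be the quotient of $\cH$ such that $\cQ(j)$ is the image of $\xi$. The
push-out of (\ref{ext}) is an exact sequence of $\cO_W$-modules
$$
0\to\cQ\to\cE\to\cN\to0,
$$
in which $\cE(d)$ is globally generated and $\deg\cE=e+d^2-c$.

We restrict $\cE$ to the surface $F=0$. Put $\cF=(\cE/F\cE)(d)$ and let
$\cE'\subset\cE$ be the subsheaf of all local sections annihilated by $F$. Then
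we have the exact sequence
\begin{equation}\label{four}
0\to\cE'(d-\delta)\to\cE(d-\delta)\stackrel{F}\longrightarrow\cE(d)\to\cF\to0.
\end{equation}
The sheaf $\cE'$ contains $\cQ$, and $\cN'=\cE'/\cQ$ is a subsheaf of
$\cO_W=\omega_W(4-2d)$. Let $D$ be the curve defined by the annihilator of
$\cN'$, and put $\nu=\deg D$. Lemma \ref{adj} gives
\begin{align*}
\chi(\cQ(d-\delta))&\le e(d-\delta-j)-\chi(\cO_Y),\\
\chi(\cN'(d-\delta))&\le\nu(4-d-\delta)-\chi(\cO_D).
\end{align*}
By (\ref{four}) we have $\deg\cF=e+\nu$ and
$\chi(\cF)=\delta\deg\cE+\chi(\cE'(d-\delta))$. Therefore
\begin{equation}\label{master}
e(j-d)+\chi(\cO_Y)+\chi(\cF)+\chi(\cO_D)+\nu(d+\delta-4)\le\delta(d^2-c).
\end{equation}

The sheaves $\cO_Y$, $\cF$, $\cO_D$ are globally generated and annihilated by
$F,f_1,f_2$. A general linear combination of $f_1,f_2$ is coprime to $F$. By
Lemma \ref{genus} the sum of their three Euler characteristics is at least
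$-(e+\nu)(d+\delta-4)$. When we substitute this in (\ref{master}), the terms
with $\nu$ cancel and we get (\ref{general}).
\end{proof}

For a line we need a sharper form. We keep the notation of the last proof.

\begin{lem}\label{line}
If $Y$ is a line and $\delta=1$, then
\begin{equation}\label{first}
j\le d^2+d-2-c-\max\{0,\ \nu(d-1-\nu)\}.
\end{equation}
\end{lem}

\begin{proof}
Here $D$ is a plane curve of degree $\nu\le d$, and
$\chi(\cF)\ge\psi(\nu+1)$ by Lemma \ref{genus}. Since
$$
\psi(\nu+1)+\psi(\nu)+\nu(d-3)=1+\nu(d-1-\nu),
$$
the claim for $\nu\le d-1$ follows from (\ref{master}). If $\nu=d$, the
partition of $d+1$ in Lemma \ref{genus} has at least two parts. Then
(\ref{psi}) gives $\chi(\cF)\ge\psi(d+1)+d$, which compensates for the term
$\nu(d-1-\nu)=-d$.
\end{proof}

Now let $L\subset V(I)$ be a line with generic point $\eta$, and let $\n$ be the
maximal ideal of the two-dimensional regular local ring $\cO_\eta$. We use the
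following notation:
\begin{itemize}
\item $C$ is the curve supported on $L$ which agrees with $V(I)$ at $\eta$, and
$\eps=\deg C\le c$;
\item $\mu$ is the largest integer with $\cI_\eta\subset\n^\mu$;
\item $\lambda$ is the least integer with $\n^\lambda\subset\cI_\eta$.
\end{itemize}
Then $\mu\le d$ and $\mu\le\lambda$. The $\n$-adic filtration of
$\cO_\eta/\cI_\eta$ shows that
\begin{equation}\label{length}
\eps\ge\binom{\mu+1}2+\lambda-\mu.
\end{equation}
Choose the basis of $I_d$ so that $f_1$ has order exactly $\mu$ along $L$. Call
a plane $H\supset L$ \emph{admissible} if $f_1|_H$ still has order $\mu$ along
$L$. Only finitely many planes through $L$ are not admissible.

\begin{prop}\label{socle}
Let $d\ge2$ and suppose that $\cO_L(\sigma)$ embeds in $\cO_C$. Then
$$
\sigma\le(\eps-1)(d-2).
$$
If equality holds, then $\mu=1$ and
$\cI_C\cO_H=((f_1)+\cI_L^{\,\eps})\cO_H$ for every admissible plane $H$.
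\end{prop}

\begin{proof}
Let $H$ be admissible, and take coordinates with $H=\{x=0\}$ and
$L=\{x=y=0\}$. Write $f_i|_H=y^\mu h_i$ with $h_i\in\kk[y,z,w]$. The form $h_1$
is not divisible by $y$. We have a surjection
\begin{equation}\label{surj}
\cO_H/(y^\mu h_1,\,y^\lambda)\to\cO_{C\cap H}.
\end{equation}
It is bijective at $\eta$, so its kernel has finite length. By B\'ezout's
theorem
$$
\chi(\cO_{C\cap H})\le\psi(\mu)+(d-\mu)(\lambda-\mu),
$$
with equality only if (\ref{surj}) is an isomorphism.

Define $\cT$ by the exact sequence
$$
0\to\cT\to\cO_C(-1)\stackrel{x}\longrightarrow\cO_C\to\cO_{C\cap H}\to0.
$$
Then $\deg\cT=\mu$ and $\chi(\cT)=\chi(\cO_{C\cap H})-\eps$. The sheaf $\cT$
contains $\cO_L(\sigma-1)$. The quotient $\cT'$ has degree $\mu-1$, and
$\sigma=\chi(\cT)-\chi(\cT')$.

The forms $(h_if_1-h_1f_i)/x$ define global sections of $\cT(2d-\mu)$. We claim
that they generate this sheaf at $\eta$. Indeed, let $xu=\sum a_if_i$ in
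$\cO_\eta$. Then $\sum a_ih_i\equiv0\pmod x$. As $h_1$ is a unit, the vector
$\sum a_ie_i$ is congruent modulo $x$ to a combination of the vectors
$h_ie_1-h_1e_i$. So $u$ is congruent modulo $\cI_\eta$ to a combination of our
forms.

Consequently $\cT'(2d-\mu)$ has a globally generated subsheaf of finite
colength. This subsheaf is annihilated by $x$ and $y^\lambda$. By Lemma
\ref{genus},
$$
\chi(\cT')\ge\psi(\mu-1)-(\mu-1)(2d-\mu).
$$
Since $\psi(\mu)-\psi(\mu-1)=2-\mu$, we conclude that
$$
\sigma\le2-\mu-\eps+(d-\mu)(\lambda-\mu)+(\mu-1)(2d-\mu).
$$

If $\mu=1$, then $\lambda=\eps$ and the right side equals $(\eps-1)(d-2)$.
Equality then forces (\ref{surj}) to be an isomorphism.

If $\mu\ge2$, then (\ref{length}) gives $\eps\ge3$ and
$\lambda-\mu\le\eps-1-2(\mu-1)$. Using also $0\le d-\mu\le d-2$, we get
$$
\sigma-(\eps-1)(d-2)\le2-\mu-\eps+(\mu-1)(4-\mu)<0,
$$
because $(\mu-1)(4-\mu)\le2$.
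\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{S4}

We begin with the case of a line.

\begin{lem}\label{lines}
Let $I$ be normalized in degree $d\ge3$. Suppose that for a line $L\subset V(I)$
there is a non-zero map $\cH\to\cO_L(-j-2)$. Then $j\le d^2-2$. If $d\ge4$ and
$j=d^2-2$, then $c=\eps=d$ and $\cO_L((d-1)(d-2))$ embeds in $\cO_C$.
\end{lem}

\begin{proof}
Take $f_1,f_2\in I_d$ general. Then $f_1$ has order $\mu$ along $L$. If
$\mu=1$, the ring $\cO_\eta/(f_1)$ is a discrete valuation ring, and so
$\cI_\eta=(f_1,f_2)$. Choose an admissible plane $H=\{F=0\}$ which contains no
component of $W$ other than $L$.

Since $\cO_L(-2)=\omega_L\subset\omega_W$, the given map defines
$\xi:\cH(j)\to\omega_W$ with carrier $L$. Apply the construction of Proposition
\ref{key} to $\xi$ and $F$. The curve $D$ lies in $W\cap H$. Hence it is
supported on $L$, and $\nu\le\mu$.

\emph{Suppose that $\nu>0$.} Then $\cN_\eta\ne0$, so $\mu\ge2$ and
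$c\ge\binom{\mu+1}2\ge3$. If $\nu\le d-2$, then $\nu(d-1-\nu)\ge d-2$, and
(\ref{first}) gives $j\le d^2-3$. If $\nu\ge d-1$, then $c\ge\binom d2\ge d$,
and (\ref{first}) gives $j\le d^2-2$. The last inequality is strict for $d\ge4$.

\emph{Suppose that $\nu=0$.} Then $\deg\cF=1$. As $\cE_\eta\ne0$, the module
$\cE_\eta/F\cE_\eta$ has length one. By Nakayama's lemma $\cE_\eta$ is generated
by one of the $e_i$, say by $e_3$. In particular $\cI_\eta=(f_1,f_2,f_3)$.

The map $e_3:\cO_W(-d)\to\cE$ is onto at $\eta$, and the preimage of $\cQ$ is
the annihilator of $f_3$. As in liaison theory \cite{PS}, this annihilator
contains
$$
\sHom(\cO_C,\cO_W)(-d)=\omega_C(4-3d)
$$
and agrees with it at $\eta$. We get a non-zero map
$\omega_C(4-3d)\to\cQ\subset\omega_L(-j)$. The functor
$\sHom(\,\cdot\,,\omega_W)$ is a duality on coherent $\cO_W$-modules of pure
dimension one. It turns this map into a non-zero, hence injective, map
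$$
\cO_L(j+4-3d)\to\cO_C.
$$
Proposition \ref{socle} and (\ref{first}) now give
$$
j\le2d-2+\eps(d-2),\qquad j\le d^2+d-2-c.
$$
For $\eps\le d$ the first inequality yields $j\le d^2-2$, and for $c\ge d$ the
second does. One of these cases occurs, since $\eps\le c$. Equality requires
$d\le\eps\le c\le d$, and then $j+4-3d=(d-1)(d-2)$.
\end{proof}

Now let $I$ be normalized in degree $d$ with $\reg I>4d-3$, and put
$j=\reg I-1$. Then $j\ge4d-3$, and we have to show that $j\le d^2-2$. By Lemma
\ref{koszul} there is a non-zero map $\xi:\cH(j)\to\omega_W$. Choose it so that
its carrier $Y$ has the least degree $e$.

If $e\ge2$, apply Proposition \ref{key} to the surface of degree
$\delta=\lceil e/2\rceil\le\frac23e$ provided by Lemma \ref{carrier}. Since
$c\ge e$, we get
\begin{equation}\label{twothirds}
j\le2d-4+\tfrac23d^2.
\end{equation}
For $d\le3$ this contradicts $j\ge4d-3$. For $d=4$ it gives $j\le14=d^2-2$. For
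$d\ge5$ it gives $j<d^2-2$.

If $e=1$, then $Y$ is a line. Lemma \ref{line} gives $4d-3\le j\le d^2+d-3$, so
$d\ge3$, and Lemma \ref{lines} applies. This proves $R(4,d)\le\rho(d)$.

For the opposite inequality, note that $(x^d,y^d,z^d,w^d)$ has regularity
$4d-3$. The ideal (\ref{cav}) is covered by the next lemma, which extends
Caviglia's computation. Both ideals are defined over the prime field.

\begin{lem}\label{lower}
Let $d\ge2$, let $p,q,A,B$ be as in Theorem {\rm\ref{thm2}(ii)}, and put
$f=xA+yB$. Then the ideal $(p,q,f)$ has a minimal syzygy of degree at least
$d^2$. Hence its regularity is at least $d^2-1$.
\end{lem}

\begin{proof}
Let $L=\{x=y=0\}$, $a=A|_L$ and $b=B|_L$. Consider a homogeneous syzygy
$\alpha p+\beta q+\gamma f=0$. As $f$ has order one along $L$, we have
$\gamma\in(x,y)^{d-1}$. Take the terms of degree $d$ in $x,y$ and substitute
$(x,y)=(-b,a)$. This gives
$$
\alpha|_L\cdot p(-b,a)+\beta|_L\cdot q(-b,a)=0.
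$$
The forms $p(-b,a)$ and $q(-b,a)$ have degree $d(d-1)$ and no common zero on
$L$. So either $\alpha|_L=0$ or the syzygy has degree at least $d^2$.

The form $q(u,v)p(x,y)-p(u,v)q(x,y)$ is divisible by $xv-yu$. Substituting
$(u,v)=(-B,A)$ we obtain a syzygy with $\alpha|_L=q(-b,a)\ne0$. Therefore
$\alpha|_L\ne0$ for some minimal generator of the syzygy module.
\end{proof}

This finishes the proof of Theorem \ref{thm1}. \qed

\section{Proof of the Corollary}\label{S5}

We may take $\kk$ infinite and, after adding variables, $n\ge4$. By the
Auslander--Buchsbaum formula $S/I$ has depth at least $n-4$. So $n-4$ general
linear forms are a regular sequence on $S/I$, and restriction to their common
zero space preserves the graded Betti numbers. By Theorem \ref{thm1} we get
$\reg I\le\rho(d)$, which implies (i).

By \cite{BS}, the reverse lexicographic initial ideal of $I$ in generic
coordinates has the same regularity as $I$. In characteristic zero it has a
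minimal generator of degree exactly $\reg I$. This gives (ii).

For (iii) write $S=ST$ with $\dim T=n$, so that $g_l\subset S^lT^*$ is dual to
$(S/I)_l$. The Spencer complex of $g$ is dual to the Koszul complex of $S/I$
with respect to the variables. Hence its cohomology $H^{i,p}(g)$ at the term
$g_i\otimes\Lambda^pT^*$ is dual to $\Tor_p^S(S/I,\kk)_{i+p}$. By Serre's
criterion (see the appendix to \cite{GS}), for $l\ge d$ the space $g_l$ is
involutive if and only if $H^{i,p}(g)=0$ for all $p$ and all $i\ge l$. This
means $l\ge\reg I$.

The ideals at the end of \S\ref{S4}, regarded in $n$ variables, attain the
bounds. \qed

\section{Proof of Theorem \ref{thm2}}\label{S6}

(i) We may replace $I$ by $(I_d)$. For $d\ge3$ the hypothesis implies
$\reg I>4d-3$, and $j=\reg I-1$ violates (\ref{twothirds}). So the carrier
chosen in \S\ref{S4} is a line $L$, and we have a non-zero map
$\cH\to\cO_L(-j-2)$. Its image is $\cO_L(-j'-2)$ with $j'\ge j$. Then
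$H^1(\cH(j'))\ne0$, and Lemma \ref{koszul} gives $j'=j$. It remains to compose
with the projection $\cZ\to\cH$.

\medskip
(ii) The listed ideals have regularity $d^2-1$ by Lemma \ref{lower} and Theorem
\ref{thm1}.

Conversely, let $\reg I=d^2-1$. By (\ref{factor}) the generators have no common
factor. It is enough to treat $(I_d)$. Indeed, we shall find that $\dim I_d=3$,
which forces $I_{d-1}=0$. So assume that $I$ is normalized.

For $d\ge5$ part (i) applies and, by its proof, gives a line $L=\{x=y=0\}$ with
a non-zero map $\xi:\cH\to\cO_L(-d^2)$. By Lemma \ref{lines} we have $\eps=d$,
and equality holds in Proposition \ref{socle}. Thus $\mu=1$ and
$\cI_\eta=(f_1)+\n^d$. Moreover, if $H=\{x=0\}$ is admissible and $f_1|_H=yh_1$,
then $\cI_C\cO_H$ is the sheaf of the ideal
\begin{equation}\label{trace}
y\cdot(h_1,\,y^{d-1})\subset\kk[y,z,w].
\end{equation}
This ideal is saturated, being a multiple of a complete intersection of height
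two.

\emph{Step 1: $I_d=\kk f_1\oplus P$ with $P\subset\kk[x,y]_d$.} Let $f\in I_d$.
Modulo $\n^2$ we have $f=\kappa f_1$ for some rational function $\kappa$ on $L$.
By (\ref{trace}), on each admissible plane $f$ is a linear combination, with
constant coefficients, of $f_1$ and the $d$-th power of the equation of $L$.
Comparing the terms of order one along $L$, we see that the coefficient of $f_1$
is $\kappa$. Hence $\kappa\in\kk$. The terms of $f-\kappa f_1$ of degree less
than $d$ in $x,y$ vanish on infinitely many planes, so they are zero.

\emph{Step 2.} Write $f_1=xA+yB$, $a=A|_L$, $b=B|_L$, where the plane $x=0$ is
admissible. Then $b=h_1|_L\ne0$. We claim that $a,b$ are coprime.

Suppose that $a=ua'$ and $b=ub'$ with $\deg u>0$, and put
$v=y^{d-2}(xa'+yb')$. Then $uv\equiv y^{d-2}f_1$ modulo $(x,y)^d$. Since $u$ is
a unit at $\eta$, the form $v$ vanishes on $C$. By (\ref{trace}) we get
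$y^{d-2}b'\in(h_1,y^{d-1})$. As $y$ does not divide $h_1$, this implies
$b'\in(h_1,y)$. So $b$ divides $b'$, which is impossible.

\emph{Step 3: $P$ is spanned by two coprime forms.} Let $p_1,\dots,p_s$ be a
basis of $P$ and $\pi$ their greatest common divisor. By the Hilbert--Burch
theorem their syzygies over $\kk[x,y]$ have a basis
$(t_{l1},\dots,t_{ls})$, $1\le l\le s-1$. The entries of the $l$-th vector have
degree $m_l\ge1$, and
\begin{equation}\label{hb}
m_1+\dots+m_{s-1}=d-\deg\pi.
\end{equation}
The determinant of $(t_{li})_{i\ge2}$ is a non-zero constant times $p_1/\pi$.

The form $\sum_it_{li}(u,v)p_i(x,y)$ is divisible by $xv-yu$. Hence
$\sum_it_{li}(-B,A)p_i$ is divisible by $f_1$, and we get a syzygy $\zeta_l$ of
$I$ of degree $d+m_l(d-1)$.

By Step 2 no non-zero binary form vanishes identically at $(-b,a)$. So $p_1$ has
valuation exactly $d$ in $\cO_\eta/(f_1)$, and $\cI_\eta=(f_1,p_1)$. For the
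same reason the matrix $(t_{li}(-B,A))_{i\ge2}$ is invertible at $\eta$. Thus,
after subtracting a combination of the $\zeta_l$, any element of $\cZ_\eta$
becomes a syzygy of the regular sequence $f_1,p_1$. It follows that the
$\zeta_l$ generate $\cH_\eta$.

Therefore $\xi(\zeta_l)\ne0$ for some $l$. This means that
$d+m_l(d-1)\ge d^2$, that is $m_l\ge d$. By (\ref{hb}) we conclude that $s=2$
and $\deg\pi=0$. \qed

\section{Examples}\label{S7}

The examples below show where the limits of our statements lie.

\begin{examp}
Consider the system of order $d\ge4$
$$
\partial_x^du=0,\qquad\partial_y^du=0,\qquad
\partial_x\partial_z^{d-1}u=\partial_y\partial_w^{d-1}u.
$$
Its symbol ideal is (\ref{cav}), and its characteristic variety is a line. The
symbol becomes involutive after exactly $d^2-d-1$ prolongations. By the
Corollary no scalar symbol of order $d$ in four independent variables needs
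more. For $d\le3$ the maximum is attained instead by
$\partial_x^du=\partial_y^du=\partial_z^du=\partial_w^du=0$, which has no
characteristics.
\end{examp}

\begin{examp}\label{conic}
Quadratic regularity can occur without lines. Let $d=2a\ge4$, and let
$Y=\{x=q=0\}$ be a smooth conic. Choose forms $A,B$ of degrees $d-1,d-2$ without
a common zero on $Y$, and put
$$
I=(x^a,\ q^a,\ xA+qB).
$$
The support of $V(I)$ is $Y$. We argue as in Lemma \ref{lower}, using the
associated graded ring of the complete intersection $(x,q)$. For a syzygy with
coefficients $\alpha,\beta,\gamma$ we get $\alpha(-B)^a+\beta A^a=0$ on $Y$. So
either $\alpha|_Y=0$ or $\deg\alpha\ge a(d-1)$. The form $(xA)^a-(-qB)^a$ is
divisible by $xA+qB$, which gives a syzygy with $\alpha|_Y\ne0$. Hence
$\reg I\ge\frac12d^2-1$. Thus the coefficient $\frac23$ in Theorem
\ref{thm2}(i) cannot be replaced by a number less than $\frac12$.
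\end{examp}

\begin{examp}
The assumption on the projective dimension in the Corollary is needed. Chardin
and Fall \cite{CF} constructed ideals in five variables whose regularity grows
like $d^3$.
\end{examp}

\section{Further consequences and questions}\label{S8}

The proof gives a better bound when the characteristic curve has large degree.

\begin{prop}
Let $I\subset\kk[x,y,z,w]$ be generated by forms of degree at most $d$ without a
common factor, and let $c$ be the degree of the one-dimensional part of $V(I)$.
Then
$$
\reg I\le\max\bigl\{4d-3,\ \ d-1+(d^2-c),\ \ 3d-3+\tfrac23(d^2-c)\bigr\}.
$$
\end{prop}

\begin{proof}
Assume $\reg I>4d-3$, pass to $(I_d)$, and choose $Y$ as in \S\ref{S4}. For
$e=1$ use (\ref{first}). For $e\ge2$ the curve $Y$ lies on a surface of degree
$\delta=\min\{d,\lceil e/2\rceil\}$, and we use (\ref{general}).
\end{proof}

There is also an affine version in three variables.

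\begin{prop}
Let $f_1,\dots,f_r\in\kk[t_1,t_2,t_3]$ have degrees at most $d$. Then the module
of relations $\sum a_if_i=0$ is generated by relations with
$\deg a_if_i\le\rho(d)+1$ for all $i$.
\end{prop}

\begin{proof}
Homogenize all $f_i$ to degree $d$. The syzygies of the resulting forms are
generated by their linear dependencies and by the syzygies from part (i) of the
Corollary. Every affine relation is the dehomogenization of a homogeneous one.
\end{proof}

Some questions remain open. We have not classified the extremal ideals for
$d\le4$. By Example \ref{conic} the best coefficient in Theorem \ref{thm2}(i)
lies between $\frac12$ and $\frac23$; we do not know its value. Finally, we do
not determine $R(n,d)$ for $n\ge5$. There $V(I)$ can contain a surface even when
the generators have no common factor, and the argument of Lemma \ref{koszul} no
longer reduces the problem to one sheaf on a curve.

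\appendix

\section{A genus bound}\label{SA}

Here we prove Lemma \ref{genus}, by Castelnuovo's method of plane sections.

Adding the generating sections one at a time, we filter $\cF$ by subsheaves
whose quotients are structure sheaves of subschemes of the given complete
intersection. Removing isolated and embedded points keeps the degree and does
not increase $\chi$. So it is enough to bound $\chi(\cO_D)$ for a non-empty
curve $D$ in the complete intersection. If $a=1$, then $D$ is a plane curve of
degree at most $b$. Together with (\ref{psi}) this proves the second claim.

In general, choose coordinates so that the line $z=w=0$ misses the complete
intersection. Let $\Gamma=D\cap\{z=0\}$, and let $I_D,I_\Gamma\subset S$ be the
saturated ideals. Then $z$ is a non-zerodivisor on $S/I_D$, and $w$ is a
non-zerodivisor on $S/I_\Gamma$. Denote by $h(i)$ the Hilbert function of the
Artinian algebra $S/(I_\Gamma,w)$, so that $\sum h(i)=\deg D$. For large $t$ we
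have
$$
\chi(\cO_D(t))=\sum_{l\le t}\dim\bigl(S/(I_D,z)\bigr)_l
\ge\sum_{l\le t}\dim(S/I_\Gamma)_l=\sum_i(t+1-i)h(i).
$$
Hence $\chi(\cO_D)\ge\deg D-\sum i\,h(i)$, and it remains to show that
\begin{equation}\label{mean}
\sum i\,h(i)\le\tfrac12(a+b-2)\sum h(i).
\end{equation}

The algebra $S/(I_\Gamma,w)$ is a quotient of a complete intersection of type
$(a,b)$ in $\kk[x,y]$. The Hilbert function of the latter is symmetric with top
degree $a+b-2$. Therefore $h(i)\le\max\{0,a+b-1-i\}$.

For a non-zero space $V$ of binary forms of one degree,
$\dim(xV+yV)>\dim V$. So $h(i)=i+1$ below the initial degree of the defining
ideal, and $h$ does not increase afterwards.

It follows that for each $q\ge1$ the set $\{i:h(i)\ge q\}$ is either empty or an
interval which starts at $q-1$ and ends not later than $a+b-1-q$. Its mean is at
most $\frac12(a+b-2)$. Summing over $q$ we obtain (\ref{mean}). \qed

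\end{document}
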